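\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Enc}{\mathrm{Enc}}

\title{Tight Hardness Results for Learning Intersections of Halfspaces\\ with Membership Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much membership queries help in learning intersections of halfspaces, in the improper and distribution-free setting. Over $\R^N$, queries make the problem easy for any number of halfspaces~\cite{KP98}, but the algorithm asks about points that have more bits of precision than the data. We show that without this extra precision the advantage disappears. If one-way functions exist, then on every finite grid and for every $k\ge2$, an efficient algorithm that learns intersections of $k$ halfspaces with queries yields one that learns them from random examples alone. The reduction adds no halfspaces. Hence learning two halfspaces with queries over the Boolean cube is equivalent to the long-standing problem of learning them without queries.

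For halfspaces of polynomial weight over the cube we obtain matching bounds. Automata learning solves the problem in time $N^{O(k)}$. We prove a lower bound of $N^{\Omega(k/(\log k+\log\log N))}$ under the exponential hardness of LWE, and a lower bound of $N^{\Omega(k)}$, for every constant $k$, under a known assumption on local pseudo-random generators.
\end{abstract}

\section{Introduction}

A single halfspace can be PAC learned in polynomial time by linear programming. For an intersection of two, the fastest known distribution-free algorithms take time exponential in $\sqrt N$~\cite{APS26,Lu26}. The difficulty is that a negative example does not say which inequality it violates.

Membership queries, which return the label of any point the learner chooses, are the classical remedy. A binary search between a positive and a negative example finds a point on a facet, and queries near that point identify the facet. In this way Kwek and Pitt~\cite{KP98} learn intersections of $k$ halfspaces over $\R^N$ in time polynomial in $N$, $k$ and the bit complexity. The search leaves the grid on which the examples lie. This is impossible when the features are Boolean, or when the oracle accepts only inputs in the same fixed-point format as the data. We study the problem in which examples and queries come from the same domain.

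\begin{definition}
An \emph{affine form} is a function $\ell(x)=w_0+\sum_{i}w_ix_i$ with integer coefficients. Its \emph{weight} is $\sum_{i\ge0}|w_i|$. The class $\cI_q(N,k,W)$ consists of the functions $f\colon\{0,\dots,q\}^N\to\{\pm1\}$ for which there are affine forms $\ell_1,\dots,\ell_k$ of weight at most $W$ such that
\[
f(x)=1\iff \ell_j(x)>0\text{ for all }j\in[k].
\]
We omit the subscript for the cube, where $q=1$. Taking $W=\infty$ gives all intersections of $k$ halfspaces on the grid.
\end{definition}

A learner receives examples $(x,f(x))$, where $x$ is drawn from an arbitrary distribution $D$, and outputs a circuit $h$. It has \emph{advantage} $\gamma$ and \emph{confidence} $\pi$ if, for all $f$ and $D$, with probability at least $\pi$ we have $\Pr_{x\sim D}[h(x)\ne f(x)]\le\frac12-\gamma$. The confidence is $9/10$ unless stated otherwise. We put no restriction on the form of $h$.

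\paragraph{Previous hardness results}
Without queries, Klivans and Sherstov~\cite{KS09} proved lattice-based hardness for $N^\epsilon$ halfspaces. Daniely and Shalev-Shwartz~\cite{DS16} reached $\omega(\log N)$ halfspaces under an assumption on random $K$-SAT. Tiegel~\cite{Tie24} reached $\omega(\log\log N)$ under exponential lattice assumptions, and Daniely and Vardi~\cite{DV21} reached $\omega(1)$ using local pseudo-random generators.

Such bounds need not survive the addition of queries. The result of~\cite{DV21} also holds for DNFs with $\omega(1)$ terms, yet DNFs with $O(\log N)$ terms are learnable in polynomial time with queries~\cite{BR95}. The general tool for disabling queries, due to Angluin and Kharitonov~\cite{AK95}, adds polynomially many halfspaces. We know of no earlier super-polynomial lower bound against improper learners with queries for $N^{o(1)}$ halfspaces.

\paragraph{Hardness assumptions and main results}
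All assumptions are against non-uniform circuits. Our first result needs only one-way functions.

\begin{theorem}[See Theorem~\ref{thm:reduction} for the full version]\label{thm:equiv}
Assume that one-way functions exist. Fix $k\ge2$, and let $q=q(N)\ge1$ be computable in time $\poly(N)$. Suppose that $\cI_q(N,k,\infty)$ can be learned with membership queries in time $\poly(N)$ with advantage $1/\poly(N)$. Then intersections of $k$ halfspaces over $n$-dimensional inputs with $B$-bit coordinates can be learned to error $\epsilon$, from random examples alone, in time $\poly(n,B,1/\epsilon)$.
\end{theorem}

The converse is trivial, so the two problems are equivalent. This holds for the cube, for exponentially fine grids, and already for $k=2$.

Small weights behave differently. A function in $\cI(N,k,W)$ is computed by an automaton with about $N(2W+1)^k$ states, so it can be learned with queries in time $\poly(N,W^k)$ (Lemma~\ref{lem:upper}). The full version of our reduction shows that queries offer essentially nothing beyond this. Once $W$ exceeds a fixed polynomial in $N$ and $k$, an efficient learner either makes $W^{\Omega(k)}$ queries, or yields a query-free learner for dimension $N^{\Omega(1)}$ and weight $W^{\Omega(1)}$. We derive concrete lower bounds from this under two assumptions.

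\begin{assumption}[Exponential LWE]\label{as:lwe}
There are constants $c_0\in(0,1]$ and $C$, a modulus $8\le p=p(\lambda)\le\lambda^C$, and an efficiently samplable distribution $\chi$ on the integers in $[-p/16,p/16]$ such that the following holds for all large $\lambda$. Let $s\in\Z_p^\lambda$ be uniform. No circuit of size $2^{c_0\lambda}$ distinguishes, with advantage $1/3$, independent samples $(a,\langle a,s\rangle+e\bmod p)$, where $a$ is uniform and $e\sim\chi$, from independent uniform elements of $\Z_p^{\lambda+1}$.
\end{assumption}

The usual choice is a prime $p\approx\lambda^2$ and a truncated Gaussian of width $\Theta(\sqrt\lambda)$. For this choice, Regev's quantum reduction~\cite{Reg09} bases LWE on approximating GapSVP and SIVP within polynomial factors. The exponential hardness of these problems is what is assumed in~\cite{Tie24}.

\begin{theorem}\label{thm:lattice}
Under Assumption~\ref{as:lwe} there is a constant $\delta>0$ such that the following holds for all large $N$ and all $2\le k\le N^\delta$. Every algorithm that learns $\cI(N,k,N^4)$ with membership queries, in time $T$ and with advantage $1/T$, has
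\[
T\ge N^{\Omega\left(\frac{k}{\log k+\log\log N}\right)}.
\]
\end{theorem}

This is the exponent that~\cite{Tie24} obtains without queries. In particular, $\omega(\log\log N)$ halfspaces cannot be learned in polynomial time with queries.

The second assumption is the one behind the fine-grained bound of~\cite{DV21}, and concerns a predicate proposed in~\cite{AL16}. Let $P_{a,l}\colon\{0,1\}^{a+l}\to\{0,1\}$ be the XOR of the first $a$ bits and of the strict majority of the last $l$ bits.

\begin{assumption}[XOR-MAJ generator]\label{as:prg}
There is a constant $\alpha>0$ such that for every $t>1$ there is an $l$ for which the following holds, with $a=\lceil\alpha t\rceil$. Draw a uniform seed $s\in\{0,1\}^\nu$ and $\lfloor\nu^t\rfloor$ independent uniform tuples $I$ of $a+l$ distinct indices. For every polynomial-size circuit family and all large $\nu$, the pairs $(I,P_{a,l}(s_I))$ cannot be distinguished with advantage $1/3$ from the same tuples paired with uniform bits.
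\end{assumption}

\begin{theorem}\label{thm:tight}
Under Assumption~\ref{as:prg} there is a constant $\beta>0$ such that the following holds for every constant $k\ge2$ and all large $N$. Every algorithm that learns $\cI(N,k,N^4)$ with membership queries, in time $T$ and with advantage $1/T$, has $T\ge N^{\beta k}$. Hence the complexity of this problem is $N^{\Theta(k)}$.
\end{theorem}

\paragraph{Future work}
We do not settle whether two halfspaces can be learned in polynomial time, and we prove no super-polynomial lower bound for any constant $k$. Theorem~\ref{thm:equiv} shows that the question has the same answer with and without queries. It would also be interesting to know how much extra precision makes queries useful. The algorithm of~\cite{KP98} uses polynomially many extra bits. Our proof fails with a single one, because the learner can then query the midpoint of two examples.

\subsection{More on Previous Results}

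The closest work is~\cite{AK95}. The idea of signing the examples, so that a useful query is a forgery, is theirs. They check the signature with a constant number of new clauses for each gate of the verifier. This suits polynomial-size CNFs, but gives no information about few halfspaces. Our contribution is a way to perform the entire check inside the $k$ halfspaces that are already present, on any grid, with a soundness error that matches the automata algorithm.

The ingredients are standard. Writing a circuit as linear equations, and merging the equations into one, goes back to the NP-hardness of subset sum. It is also used for exact threshold circuits~\cite{HP10}. Excluding an interval by a quadratic inequality appears in~\cite{KS09,DV21,Tie24}. The query-free instance in Section~\ref{sec:lattice} is a Boolean, small-weight variant of those in~\cite{KS09,Tie24}, and the one in Section~\ref{sec:prg} is essentially that of~\cite{DV21}.

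Under the uniform distribution on the cube, queries do allow efficient learning of a constant number of halfspaces with arbitrary weights~\cite{GKM12}. By Theorem~\ref{thm:equiv}, extending this to all distributions would solve the query-free problem as well.

\section{Technical Overview}

\paragraph{Disabling queries}
Replace each example $x$ by a string $z$ containing $x$, a signature of $x$, and the value of every wire in the verification circuit. Correctness of $z$ is a system of linear equations. Suppose the target were equal to $f(x)$ on correct strings and to $-1$ on all others. Then queries would be easy to answer. An incorrect string has label $-1$, and a correct string contains either a known example or a forgery. On a fine grid we must also exclude fractional wire values. One more linear equation per wire does this, since $(q-1)z=qz'$ has only two solutions in $\{0,\dots,q\}^2$.

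\paragraph{Checking equations without new halfspaces}
Let $H_1,\dots,H_{k-1}$ be secret random combinations of the equations, with coefficients in $[R]$. Put $H_k=-(H_1+\dots+H_{k-1})$, and add a large multiple of $H_j$ to the $j$-th inequality. On a correct string every $H_j$ vanishes and nothing changes. Since the $H_j$ are integers with sum zero, if any of them is non-zero then one is at most $-1$, and the corresponding inequality fails. Geometrically, the target is squeezed into a thin neighborhood of a secret subspace of codimension $k-1$.

The learner can find all the equations that the examples satisfy, but the examples carry no information about which combinations the target tests. Each incorrect query therefore passes with probability at most $R^{-(k-1)}$. For $k=2$ a super-polynomial $R$ defeats every efficient learner. For larger $k$, the choice $R=N$ keeps the weights polynomial and withstands $N^{\Omega(k)}$ queries.

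\section{Preliminaries}

\paragraph{Notation}
We write $[R]=\{1,\dots,R\}$, and logarithms are to base 2. Hypotheses may be randomized circuits, in which case the error is averaged over their coins. Running times count bit operations and are at least the length of one example. In particular $T\ge N$. An instance can always be padded with coordinates that the target ignores.

\paragraph{Signatures}
A signature scheme for $n$-bit messages consists of three $\poly(n)$-time algorithms: a generator of key pairs $(vk,sk)$, a stateless and possibly randomized signer $\mathrm{Sign}_{sk}$, and a deterministic verifier $\mathrm{Ver}_{vk}$ that accepts all honest signatures. We call it \emph{$S$-secure} if, for all large $n$, no circuit of size $S(n)$ that is given $vk$ and signatures of messages of its choice produces an accepted signature of a new message with probability more than $1/100$.

\begin{fact}[\cite{Rom90}, see also \cite{Gol04}]\label{fact:sig}
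If one-way functions exist, there is a scheme that is $n^a$-secure for every constant $a$. If for some $\eta>0$ there is an efficiently computable function that circuits of size $2^{n^\eta}$ invert with probability at most $2^{-n^\eta}$, there is a $2^n$-secure scheme.
\end{fact}

The second statement is the same construction with a polynomially larger security parameter. It holds because the security reduction is polynomial in the size of the forger.

\section{Removing Membership Queries}

\begin{theorem}\label{thm:reduction}
Fix an $S$-secure signature scheme. There is a constant $c\ge1$ such that the following holds for all large $n$, all $N\ge n^c$, and all integers $k\ge2$ and $q,R,W\ge1$. Suppose that $\cA$ learns
\[
\cI_q\bigl(N,\,k,\,7kq^2NRW\bigr)
\]
with advantage $\gamma$, using time $T$, $m$ examples and $Q$ membership queries, where
\[
Q\le R^{k-1}/100\qquad\text{and}\qquad T^c\le S(n).
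\]
Then $\cI(n,k,W)$ can be learned without queries, with advantage $\gamma$ and confidence $4/5$, using $m$ examples and time $\poly(T)$.
\end{theorem}

\paragraph{The encoding}
Fix a key pair. Write $\mathrm{Ver}_{vk}(x,\sigma)$ as a circuit of $\poly(n)$ NAND gates. Introduce a \emph{wire} for each bit of $x$ and $\sigma$, and two wires for each gate: its output and a slack wire. Each wire $u$ receives two coordinates $z_u,z'_u\in\{0,\dots,q\}$. We take $c$ large enough that there are at most $n^c$ coordinates, and pad to $N$. Consider the equations
\begin{align}
(q-1)z_u-qz'_u&=0 &&\text{for every wire }u,\label{eq:bit}\\
z_u+z_v+2z_o-z_r-2q&=0&&\text{for every gate with inputs }u,v,\text{ output }o\text{ and slack }r,\label{eq:gate}\\
z_{\mathrm{out}}-q&=0&&\text{for the output wire of the circuit.}\label{eq:out}
\end{align}
Denote their left-hand sides by $E_1,\dots,E_M$. We have $M\le N$, and each $E_i$ has weight at most $7q$. Call a grid point $z$ \emph{valid} if $E_i(z)=0$ for all $i$.

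\begin{lemma}\label{lem:valid}
If $z$ is valid, then $z_u\in\{0,q\}$ for every wire $u$, and the strings $x(z),\sigma(z)$ formed by the bits $z_u/q$ on the input wires are accepted by $\mathrm{Ver}_{vk}$. Conversely, from every accepted pair $(x,\sigma)$ one can efficiently compute a valid $z$ with $x(z)=x$.
\end{lemma}

\begin{proof}
Since $q$ and $q-1$ are coprime, the grid solutions of~\eqref{eq:bit} are $(0,0)$ and $(q,q-1)$. Put $b_u=z_u/q\in\{0,1\}$. Equation~\eqref{eq:gate} then reads $2b_o-b_r=2-b_u-b_v$. For $b_u+b_v=0,1,2$, its unique solution $(b_o,b_r)$ is $(1,0)$, $(1,1)$, $(0,0)$ respectively. So it forces $b_o=\mathrm{NAND}(b_u,b_v)$, and it can always be satisfied. Equation~\eqref{eq:out} says that the circuit accepts.
\end{proof}

Let $\Enc(x)$ be the valid point computed from $(x,\mathrm{Sign}_{sk}(x))$.

\paragraph{The new target is an intersection of $k$ halfspaces}
Let $f\in\cI(n,k,W)$ be defined by $\ell_j(x)=w_{j0}+\sum_iw_{ji}x_i$. Put $\tilde\ell_j(z)=qw_{j0}+\sum_iw_{ji}z_{u_i}$, where $u_i$ is the wire of $x_i$. Then $|\tilde\ell_j|\le qW$ on the whole grid, and $\tilde\ell_j(z)=q\,\ell_j(x(z))$ for valid $z$. For a matrix $\rho\in[R]^{(k-1)\times M}$ define
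\[
H_j=\sum_{i=1}^M\rho_{ji}E_i\quad(j<k),\qquad H_k=-\sum_{j<k}H_j,\qquad L_j=\tilde\ell_j+qW\cdot H_j\quad(j\le k).
\]
Let $F_\rho(z)=1$ if $L_j(z)>0$ for all $j$, and $F_\rho(z)=-1$ otherwise. We compare it with the function $F$ that equals $f(x(z))$ for valid $z$ and $-1$ for invalid $z$.

\begin{lemma}\label{lem:hash}
\begin{enumerate}
\item For every $\rho$, we have $F_\rho\in\cI_q(N,k,7kq^2NRW)$.
\item For every $\rho$ and every valid $z$, we have $F_\rho(z)=F(z)$.
\item For every invalid $z$ and uniform $\rho$, we have $\Pr_\rho[F_\rho(z)\ne F(z)]\le R^{-(k-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $H_j$ has weight at most $7(k-1)qNR$. So $L_j$ has weight at most $qW+7(k-1)q^2NRW$, which gives the first claim. If $z$ is valid, every $H_j(z)$ is zero and $L_j(z)=q\,\ell_j(x(z))$, which gives the second.

Let $z$ be invalid, say $E_i(z)\neq0$. For $j<k$, once the other entries of row $j$ are fixed, at most one value of $\rho_{ji}$ gives $H_j(z)=0$. The rows are independent, so all of $H_1(z),\dots,H_{k-1}(z)$ vanish with probability at most $R^{-(k-1)}$. Otherwise the integers $H_1(z),\dots,H_k(z)$ have sum zero and are not all zero. Hence $H_j(z)\le-1$ for some $j$, and $L_j(z)\le qW-qW=0$. Thus $F_\rho(z)=-1=F(z)$.
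\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Throughout, we stop $\cA$ if it exceeds $T$ steps, $m$ examples or $Q$ queries.

\paragraph{The reduction}
The query-free learner generates $(vk,sk)$ and draws examples $(x_i,y_i)_{i\le m}$. It runs $\cA$ on the examples $(\Enc(x_i),y_i)$, using fresh signing coins for each. It answers a query $z$ with $y_i$ if $z$ is valid and $x(z)=x_i$ for some $i$, and with $-1$ otherwise. When $\cA$ returns $h$, it outputs the randomized circuit $x\mapsto h(\Enc(x))$. This takes time $\poly(T)$.

Call a run \emph{successful} if this circuit has error at most $\frac12-\gamma$ with respect to $f$ and $D$. We compare three runs of $\cA$ that share the keys, the encoded examples and the coins of $\cA$. In the first, queries are answered by $F_\rho$, for an independent uniform $\rho$. In the second they are answered by $F$. In the third they are answered by the reduction.

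\paragraph{The first run succeeds}
Fix the keys and $\rho$. By Lemma~\ref{lem:hash}, $F_\rho$ belongs to the class that $\cA$ learns, and $F_\rho(\Enc(x))=f(x)$. The examples are independent draws of $\Enc(x)$ with $x\sim D$, labeled by $F_\rho$. The error of $h$ under this distribution is exactly the error of $x\mapsto h(\Enc(x))$ under $D$. So the first run is successful with probability at least $9/10$.

\paragraph{The first two runs agree}
They coincide unless $F_\rho$ and $F$ differ on some query of the second run. The queries of the second run are independent of $\rho$. By Lemma~\ref{lem:hash} and a union bound, the runs differ with probability at most $QR^{-(k-1)}\le1/100$.

\paragraph{The last two runs agree}
They coincide unless the third run makes a valid query $z$ with $x(z)\notin\{x_1,\dots,x_m\}$. Suppose this has probability more than $1/100$. By averaging, we can fix the examples $(x_i,y_i)$ and the coins of $\cA$ so that it still does. Consider the circuit that receives $vk$, requests signatures of $x_1,\dots,x_m$, and simulates the third run. The simulation needs no other use of $sk$. At the first valid query with a new message, the circuit outputs $(x(z),\sigma(z))$, which is a forgery by Lemma~\ref{lem:valid}. For $c$ large enough its size is at most $T^c\le S(n)$, a contradiction.

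Hence the third run is successful with probability at least $0.9-0.02>4/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Every halfspace over $\{0,1\}^n$ has a representation of weight $2^{O(n\log n)}$~\cite{Mur71}. Apply Theorem~\ref{thm:reduction} with this $W$, with $N=\lceil n^c\rceil$ and $R=2^n$, and with the first scheme of Fact~\ref{fact:sig}. Since $Q\le T\le\poly(n)$, both conditions hold for large $n$. We obtain a polynomial-time, query-free weak learner for all intersections of $k$ halfspaces over $\{0,1\}^n$. Boosting~\cite{Sch90} reduces its error to $\epsilon$. Finally, an affine function of $n$ integers with $B$ bits each is an affine function of their $nB$ binary digits.
\end{proof}

\section{Hardness Under Lattice Assumptions}\label{sec:lattice}

We first describe a query-free instance with Boolean inputs and small weights.

\begin{lemma}\label{lem:lwe}
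Let $\kappa,d\ge1$ satisfy $(\lambda+1)\lceil\log p\rceil\le\kappa d$, and let $n\ge(\kappa2^d)^2$. There is a randomized map from $\Z_p^{\lambda+1}$ to $\{0,1\}^n\times\{\pm1\}$, computable in time $\poly(n)$, with the following properties. It sends LWE samples with secret $s$ to examples labeled by a function $f_s\in\cI(n,\kappa+1,1280\kappa^2n)$. It sends uniform samples to examples whose label is uniform and independent of the point.
\end{lemma}

\begin{proof}
Given $(a,b)$, draw a uniform $y\in\{\pm1\}$. Let $b'=b$ if $y=-1$, and $b'=b+\lfloor p/2\rfloor\bmod p$ if $y=1$. Split the binary digits of $(a,b')$ into $\kappa$ blocks of $d$ bits, padding with zeros. Replace each block by its indicator vector in $\{0,1\}^{2^d}$. This gives $v\in\{0,1\}^K$ with $K=\kappa2^d$. Output $(x,y)$, where $x$ lists all products $v_iv_j$. If $(a,b)$ is uniform, then $(a,b')$ is independent of $y$, which proves the second property.

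Now let $(a,b)$ be an LWE sample, and put $\theta=(b'-\langle a,s\rangle)/p$. The distance from $\theta$ to $\Z$ is at most $\frac1{16}$ if $y=-1$. It is at least $\frac12-\frac1{2p}-\frac1{16}\ge\frac38$ if $y=1$. Since $\theta$ is linear in the binary digits, $\theta\equiv\theta_1+\dots+\theta_\kappa\pmod1$, where $\theta_i\in[0,1)$ depends only on $s$ and the $i$-th block. Let
\[
B=16\kappa,\qquad Z=\sum_{i=1}^\kappa\lfloor B\theta_i\rfloor.
\]
Then $Z$ is a linear function of $v$ with integer coefficients in $[0,B)$. Moreover, $Z/B$ lies in $[0,\kappa)$ and differs from $\sum_i\theta_i$ by at most $\frac1{16}$. So the distance from $Z/B$ to $\Z$ is at most $\frac18$ if $y=-1$, and at least $\frac5{16}$ if $y=1$. Therefore
\[
y=1\iff (Z-jB)^2-(B/4)^2>0\quad\text{for all }j\in\{0,\dots,\kappa\}.
\]
As $v_i=v_i^2$, these are $\kappa+1$ affine forms in $x$. Each has weight at most $(BK+B\kappa)^2+B^2\le5B^2K^2\le1280\kappa^2n$.
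\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
By Lemma~\ref{lem:owf} and Fact~\ref{fact:sig} there is a $2^n$-secure signature scheme. Let $c$ be its constant from Theorem~\ref{thm:reduction}. Put $n=\lfloor N^{1/c}\rfloor$ and $\delta=1/(5c)$, so that $k\le n^{1/4}$. Set
\[
\kappa=k-1,\qquad d=\lfloor\log(\sqrt n/\kappa)\rfloor=\Theta(\log N).
\]
Let $\lambda$ be the largest integer with $(\lambda+1)\lceil C\log\lambda\rceil\le\kappa d$. Then
\[
\lambda=\Theta\Bigl(\frac{k\log N}{\log k+\log\log N}\Bigr)\qquad\text{and}\qquad\lambda\le(k-1)\log N.
\]
It suffices to rule out a learner with $T\le2^{\epsilon\lambda}$, where $\epsilon>0$ is a small constant.

Apply Theorem~\ref{thm:reduction} with $q=1$, $R=N$ and $W=1280\kappa^2n$. For large $N$, the weight $7kN^2W=O(N^{15/4})$ is at most $N^4$. The number of queries is at most $N^{\epsilon(k-1)}\le R^{k-1}/100$. Also $T^c\le N^{ck}\le2^n$. We obtain a query-free learner for $\cI(n,k,W)$ with advantage $1/T$ and running time $\poly(T)$.

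By Lemmas~\ref{lem:lwe} and~\ref{lem:test}, this gives a circuit that distinguishes LWE samples from uniform ones with advantage more than $1/3$. Since $n\le N\le T$, its size is $\poly(T)$. For small enough $\epsilon$ this is at most $2^{c_0\lambda}$, contradicting Assumption~\ref{as:lwe}.
\end{proof}

\section{Tight Hardness from Local Generators}\label{sec:prg}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The upper bound is Lemma~\ref{lem:upper}. For the lower bound, note first that Assumption~\ref{as:prg} gives one-way functions. Indeed, take $t=2$ and consider the map from the seed and the tuples to the labeled tuples. Uniform labels have a preimage with probability $o(1)$, so no efficient circuit inverts this map with probability $1/2$. Such a weak one-way function can be amplified to a strong one~\cite{Yao82}. Let $c$ be the constant of Theorem~\ref{thm:reduction} for the resulting signature scheme. It does not depend on $k$.

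Set $\beta=\min\{1/4,\,1/(10c\alpha)\}$, and suppose that a learner has $T<N^{\beta k}$. Since $T\ge N$, we have $\beta k>1$. Put $a=k-1$ and $t=a/\alpha$, so that $t\ge k/(2\alpha)>1$. Let $l$ be given by the assumption. Below, implied constants may depend on $k$.

\paragraph{The generator is an intersection of $k$ halfspaces}
Let $n=\lfloor N^{1/c}\rfloor$, and let $\nu=\Theta(\sqrt n)$ be the largest integer with $(a\nu)^2+l\nu\le n$. Represent each index of a tuple $I$ by its indicator vector in $\{0,1\}^\nu$. Let $x$ list the pairwise products of the $a\nu$ bits of the first $a$ indices, followed by the $l\nu$ bits of the remaining indices. Let $U$ and $V$ count the ones among the first $a$ and the last $l$ bits of $s_I$. Then $U$, $U^2$ and $V$ are linear in $x$.

The odd integer $\mu=2V-2\lfloor l/2\rfloor-1$ satisfies $|\mu|\le l+1$, and it is positive exactly when $V>l/2$. Consider the $k$ affine forms
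\[
\ell_j=(l+2)(U-j)^2+(-1)^j\mu,\qquad j=0,\dots,a.
\]
If $j\ne U$, then $\ell_j>0$. If $j=U$, then $\ell_j>0$ exactly when $(-1)^U\mu>0$, that is, when $P_{a,l}(s_I)=1$. Reading the output $0$ as $-1$, the labels are therefore given by a function in $\cI(n,k,W)$ with $W=O(n)$.

\paragraph{The distinguisher}
Apply Theorem~\ref{thm:reduction} with $q=1$ and $R=N$. For large $N$ we have $7kN^2W\le N^4$ and $T\le N^{k/4}\le R^{k-1}/100$. Also $T^c$ is polynomial in $n$. Together with Lemma~\ref{lem:test}, this gives a polynomial-size distinguisher with advantage more than $1/3$. The number of tuples it uses is
\[
O(T^2)=O\bigl(N^{k/(5c\alpha)}\bigr).
\]
The assumption supplies $\lfloor\nu^t\rfloor=\Omega(N^{k/(4c\alpha)})$ tuples, which is larger. This is a contradiction.
\end{proof}

\appendix
\section{Missing Lemmas}

The following three statements are standard.

\begin{lemma}\label{lem:upper}
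$\cI(N,k,W)$ can be learned to error $\epsilon$ with membership queries in time $\poly(N,(2W+1)^k,1/\epsilon)$.
\end{lemma}

\begin{proof}
An automaton can read $x$ from left to right while storing its position and the $k$ partial sums, each an integer in $[-W,W]$. So $f^{-1}(1)$ is a regular language with at most $(N+1)(2W+1)^k+1$ states. Angluin's algorithm~\cite{Ang87} learns a regular language from membership queries and random examples, in time polynomial in the number of states, the length of the examples and $1/\epsilon$. Queries of length other than $N$ are answered negatively.
\end{proof}

\begin{lemma}\label{lem:test}
Suppose a class is learnable without queries, with advantage $\gamma$ and confidence $4/5$, from $m$ examples in time $T$. Then a circuit of size $\poly(T,1/\gamma)$ that uses $m+\lceil10/\gamma^2\rceil$ examples distinguishes, with advantage $3/4$, examples labeled by a member of the class from examples with independent uniform labels.
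\end{lemma}

\begin{proof}
Run the learner on the first $m$ examples for at most $T$ steps. Accept if it returns a hypothesis whose empirical error on the remaining examples is at most $\frac12-\frac\gamma2$. By Hoeffding's inequality, a deviation of $\gamma/2$ in a given direction has probability at most $e^{-5}<0.01$. So the test accepts with probability at least $0.79$ in the first case and at most $0.01$ in the second.
\end{proof}

\begin{lemma}\label{lem:owf}
Assumption~\ref{as:lwe} gives a function as in the second statement of Fact~\ref{fact:sig}.
\end{lemma}

\begin{proof}
Let $m=\lceil2\lambda\log p\rceil$. Map $A\in\Z_p^{m\times\lambda}$, $s\in\Z_p^\lambda$ and the coins that generate $e\sim\chi^m$ to $(A,As+e)$. The input has length $\poly(\lambda)$. A uniform pair $(A,b)$ has a preimage with probability at most $p^\lambda4^{-m}\le2^{-2\lambda}$.

Suppose a circuit of size $\Lambda=2^{c_0\lambda/3}$ inverts this map with probability $1/\Lambda$. Run it on $\lceil3\Lambda\rceil$ fresh batches of $m$ samples. In each batch, first replace $b$ by $b+As'$ for a fresh uniform $s'$. Accept if some run returns a preimage. On LWE samples the batches are independent outputs of the map, so the test accepts with probability at least $0.9$. On uniform samples it accepts with probability $o(1)$. Its size is $\Lambda^2\poly(\lambda)\le2^{c_0\lambda}$, a contradiction.
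\end{proof}

\end{document}
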